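\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dft}{\operatorname{def}}
\newcommand{\Tl}{\operatorname{Tail}}

\title{A converse to the self-improving property and the failure of
De Giorgi's theorem for the nonlocal systems of peridynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weak solutions of the strongly coupled nonlocal systems of bond-based peridynamics with measurable coefficients are known to be slightly more differentiable than their energy space $W^{s,p}$ requires. We prove the converse. If $d\ge2$ and $sp<d$, a vector field is the sum of two weak solutions, each with its own coefficient, if and only if it belongs to $W^{t,p}$ for some $t>s$. Coefficients with only two values suffice. The main tool is a Korn-type inequality that uses only the bonds on which two fields have strains of opposite sign. As an application we show that the De Giorgi--Nash--Moser theorem holds for these systems exactly when $sp\ge d$. In particular, linearized peridynamics has solutions that are unbounded in every ball, for every $s\in(0,1)$ and already in the plane. We also show that a set is contained in the blow-up set of a solution if and only if its Hausdorff dimension is less than $d-sp$.
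\end{abstract}

\section{Introduction and statement of main results}

Let $d\ge2$, $0<s<1$, $1<p<\infty$ and $p'=p/(p-1)$. For a vector field $u:\R^d\to\R^d$ put
\[
e(x,y)=\frac{x-y}{|x-y|},\qquad \cD(u)(x,y)=\big(u(x)-u(y)\big)\cdot e(x,y),\qquad \Sigma(u)=|\cD(u)|^{p-2}\cD(u).
\]
We study the strongly coupled system
\begin{equation}\label{eq:system}
2\,\mathrm{p.v.}\int_{\R^d}\frac{A(x,y)}{|x-y|^{d+sp}}\,\Sigma(u)(x,y)\,e(x,y)\dd y=f(x),
\end{equation}
where the coefficient $A$ is measurable and, for some $\Lambda<\infty$,
\begin{equation}\label{eq:A}
A(x,y)=A(y,x),\qquad 1\le A(x,y)\le\Lambda .
\end{equation}
For $p=2$ this is the equilibrium equation of linearized bond-based peridynamics \cite{Silling} with a fractional kernel, and $A(x,y)$ is the stiffness of the bond joining $x$ and $y$. We abbreviate $[W^{t,p}(\R^d)]^d$ to $W^{t,p}$, write $|\cdot|_{t,p}$ for its Gagliardo seminorm, and set $\mathrm d\mu=|x-y|^{-d-sp}\dd x\dd y$. A field $u\in W^{s,p}$ is a \emph{weak solution} if
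\begin{equation}\label{eq:weak}
\cE_A(u,\varphi):=\iint A\,\Sigma(u)\,\cD(\varphi)\dd\mu=\int f\cdot\varphi\dd x\qquad\text{for all }\varphi\in[C_c^\infty(\R^d)]^d .
\end{equation}
Let $\cS$ be the set of fields that are weak solutions for some $A$ as in \eqref{eq:A} and some $f\in L^{p'}\cap L^\infty$. For a ball $B$, let $\cS(B)$ be the subset for which $f$ can be taken to vanish on $B$.

For scalar equations with these kernels, two theorems hold under \eqref{eq:A} alone. One is the De Giorgi--Nash--Moser theorem, according to which solutions are H\"older continuous \cite{Kassmann,DKP}. The other is the self-improving property of Kuusi, Mingione and Sire \cite{KMS}; see also \cite{Schikorra,ABES}. Mengesha and Scott \cite{MS} carried the second theorem over to \eqref{eq:system}. They showed that for $p\ge2$, $sp<d$ and $sp\ne1$ weak solutions lie in $W^{s+\varepsilon,p+\varepsilon}_{loc}$ for some $\varepsilon>0$. Their tool was a fractional Korn inequality, which is now available on Lipschitz and uniform domains \cite{MS26,ADDLO}. Related results for $p=2$ are in \cite{SMpot,MSal}, and more regularity is known when $A$ is H\"older continuous \cite{MSSY}. For nonlocal systems built on full differences there is a partial regularity theory \cite{DMN1,DMN2}.

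To our knowledge it has not been decided whether the first theorem, or anything beyond self-improvement, holds for \eqref{eq:system}. The local theory does not settle the matter. Second order systems have unbounded solutions when $d\ge3$ \cite{DG}, and even densely or everywhere discontinuous ones \cite{Soucek,JMS}. However, those examples use a full tensor of coefficients, whereas \eqref{eq:system} has one scalar stiffness per bond. Moreover, in the plane, classical linear elasticity with measurable moduli has H\"older continuous solutions, by Korn's inequality and Morrey's argument \cite{Morrey}.

We prove that self-improvement is all the regularity there is.

\begin{theorem}[Converse of the self-improving property]\label{thm:main}
Suppose that $sp<d$, and let $B$ be a ball. Then
\[
\cS(B)+\cS(B)=\cS+\cS=\bigcup_{s<t<1}W^{t,p}.
\]
\end{theorem}

By Sobolev embedding, the union on the right agrees locally with the union of the spaces $W^{s+\varepsilon,p+\varepsilon}$. So if the ratio $\Lambda$ is not restricted, the conclusion of \cite{MS} cannot be improved in any scale of function spaces: a linear space that contains all solutions contains every $W^{t,p}$ with $t>s$. The inclusion $\cS\subset\bigcup_{t>s} W^{t,p}$ is essentially the theorem of \cite{MS}. We give a short proof of it for all $s$ and $p$ in the appendix. The new part is the opposite direction, which follows from a more precise statement.

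\begin{theorem}[Approximation by solutions]\label{thm:approx}
Suppose that
\begin{equation}\label{eq:t}
s<t<\min\{1,\ sp',\ d/p\}.
\end{equation}
For $0<\eta\le1$ let $\Lambda=1+C\eta^{-2dp/(d-tp)}$, with a suitable $C=C(d,s,p,t)$. For every $v\in W^{t,p}$ and every ball $B$ of radius $r$ there is $w\in W^{t,p}$ with
\begin{equation}\label{eq:small}
|w|_{t,p}+r^{-t}\|w\|_{L^p}\le\eta\,|v|_{t,p}
\end{equation}
such that $w+\lambda v\in\cS(B)$ for all $\lambda\in[-1,1]$. The coefficient, which depends on $\lambda$, takes only the values $1$ and $\Lambda$.
\end{theorem}

In particular $\cS(B)$ is dense in $W^{s,p}$. In the scalar case the maximum principle rules this out. We obtain the coefficient by duality from the following inequality, in which $a_-=\max\{-a,0\}$.

\begin{proposition}[One-sided Korn inequality]\label{prop:korn}
For $t,\eta,v,B$ as in Theorem \ref{thm:approx} there are $w\in W^{t,p}$ satisfying \eqref{eq:small} and a nonnegative $g\in L^{p'}\cap L^\infty$ vanishing on $B$ with the following property. If $u=w+\lambda v$ with $|\lambda|\le1$, then for all $\varphi\in[C_c^\infty(\R^d)]^d$
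\begin{equation}\label{eq:korn}
\iint|u(x)-u(y)|^{p-1}|\varphi(x)-\varphi(y)|\dd\mu\le K\iint\big(\Sigma(u)\,\cD(\varphi)\big)_-\dd\mu+\int g|\varphi|\dd x,
\end{equation}
where $K=C(d,s,p,t)\,\eta^{-2dp/(d-tp)}$.
\end{proposition}

The double integral on the right sees only the bonds that $u$ stretches and $\varphi$ shortens, or the reverse. For scalar functions it would vanish on the truncations $\varphi=(u-k)_+$, which are the test functions of De Giorgi's method. For $d\ge2$, in contrast, the \emph{signs} of the projected differences of a suitable field determine that field up to a nonnegative factor and an infinitesimal rigid motion. We place a finite configuration that has this property approximately in every dyadic cube, on a set of small capacity, with an amplitude that dominates the oscillation of $v$ there.

Three devices in the proof are borrowed. The passage from a one-sided rigidity inequality to an equilibrium stress with prescribed signs is an infinite-dimensional form of the duality of Roth and Whiteley for tensegrity frameworks \cite{RW}. The amplitudes are chosen by Rubio de Francia's iteration \cite{RdF}. The reduction to two values is an extreme point argument in the manner of Lindenstrauss \cite{Lind}.

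As an application we determine when the De Giorgi--Nash--Moser theorem holds, and how large singular sets can be. The \emph{blow-up set} of $u$ is the set of points $x$ at which $\limsup_{r\to0}\fint_{B_r(x)}|u|=\infty$.

\begin{theorem}\label{thm:DG}
Let $B$ be a ball.
\begin{enumerate}[(i)]
\item If $sp\ge d$, every $u\in\cS$ is H\"older continuous.
\item If $sp<d$, $q>dp/(d-sp)$ and $s<s_1<1$, there is $u\in\cS(B)$ that belongs neither to $L^q(B')$ nor to $W^{s_1,p}(B')$ for any ball $B'$. In particular $u$ is essentially unbounded in every ball.
\item If $sp<d$, a set $E\subset\R^d$ is contained in the blow-up set of some $u\in\cS(B)$ if and only if $\dim_{\mathcal H}E<d-sp$.
\end{enumerate}
The solutions constructed in (ii) and (iii) have two-valued coefficients.
\end{theorem}

Parts (ii) and (iii) apply to $p=2$ for every $d\ge2$ and every $s\in(0,1)$. We do not claim the converse in Theorem \ref{thm:main} when $sp\ge d$. Also, the dependence of $\Lambda$ on $t-s$ comes from a compactness argument and is not explicit.

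Section \ref{sec:finite} treats finite frameworks. Section \ref{sec:space} assembles them and proves Proposition \ref{prop:korn}. The three theorems are deduced in Section \ref{sec:appl}. The appendix contains the norm estimates and the self-improving property.

\section{A one-sided Korn inequality for finite frameworks}\label{sec:finite}

Let $\cQ_k$ be the family of half-open dyadic cubes $Q=z_Q+\ell_Q[0,1)^d$ with $\ell_Q=2^{-k}$, and let $\cQ=\bigcup_{k\ge0}\cQ_k$. Two distinct cubes of the same generation are \emph{neighbors} if their closures meet. A \emph{link} is a pair $(Q,Q')$ in which $Q'$ is a child or a neighbor of $Q$. Up to translation and dilation there are finitely many links.

Fix $P_1,\dots,P_{d+2}\in(0,1)^d$ such that any $d+1$ of them are affinely independent and
\begin{equation}\label{eq:generic}
2^hP_i-P_j\notin\Z^d\qquad\text{for all }h\ge1\text{ and all }i,j .
\end{equation}
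Almost every choice has these properties. The \emph{sites} of $Q$ are the points $P_{Q,i}=z_Q+\ell_QP_i$. By \eqref{eq:generic}, different cubes have no common site. The following lemma is the reason that $d\ge2$ is needed.

\begin{lemma}\label{lem:rigid}
Let $(Q,Q')$ be a link. For each site $P$ of $Q$ or $Q'$, let $\Gamma_P$ be a dense subset of an open ball centered at $0$, whose radius depends only on the cube to which $P$ belongs. Let $\phi_P:\Gamma_P\to\R^d$ be bounded maps such that
\begin{equation}\label{eq:signs}
\big[(\xi-\zeta)\cdot(P-P')\big]\,\big[(\phi_P(\xi)-\phi_{P'}(\zeta))\cdot(P-P')\big]\ge0
\end{equation}
for all sites $P,P'$ and all $\xi\in\Gamma_P$, $\zeta\in\Gamma_{P'}$. Then there are $\tau\ge0$, a skew-symmetric matrix $S$ and $c\in\R^d$ such that $\phi_P(\xi)=\tau\xi+SP+c$ for all $P$ and $\xi$.
\end{lemma}

\begin{proof}
Fix $P$, and let $r$ be the radius of its ball. Let $e_1,\dots,e_{d+1}$ be the unit vectors from $P$ to the other sites of the same cube. Any $d$ of them are independent. Hence the linear relations among them are the multiples of one relation $\sum\alpha_je_j=0$, and every $\alpha_j\neq0$.

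Suppose that $\xi\cdot e_j<\xi'\cdot e_j$. At the $j$th site there is $\zeta$ with $\zeta\cdot e_j$ strictly between these numbers. Using \eqref{eq:signs} twice gives $\phi_P(\xi)\cdot e_j\le\phi_P(\xi')\cdot e_j$. So the bounded nondecreasing function $g_j(y)=\sup\{\phi_P(\xi)\cdot e_j:\xi\cdot e_j<y\}$ on $(-r,r)$ satisfies
\[
g_j(\xi\cdot e_j)\le\phi_P(\xi)\cdot e_j\le g_j(y)\qquad\text{for }\xi\in\Gamma_P,\ y>\xi\cdot e_j .
\]
For almost every $\xi\in B_r(0)$, each $g_j$ is continuous at $\xi\cdot e_j$. Approximating such a $\xi$ from $\Gamma_P$, we get $\sum_j\alpha_jg_j(\xi\cdot e_j)=0$. The distributional gradient of this identity is $\sum_j\alpha_j\,g_j'(\xi\cdot e_j)\,e_j=0$. Therefore the distributions $g_j'(\xi\cdot e_j)$ on $B_r(0)$ all coincide. The gradient of this common distribution is parallel to both $e_1$ and $e_2$, so the distribution is a constant $\tau_P\ge0$. It follows that $\phi_P(\xi)=\tau_P\xi+c_P$.

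Now let $P\ne P'$ be any two sites. By \eqref{eq:signs} and density,
\[
(y-y')\big(\tau_Py-\tau_{P'}y'+(c_P-c_{P'})\cdot e(P,P')\big)\ge0
\]
for all real $y,y'$ near $0$. Letting $y'\to y$ from both sides, we find $\tau_P=\tau_{P'}$ and $(c_P-c_{P'})\cdot(P-P')=0$. Translate so that one site is $0$, and subtract a constant so that $c_0=0$. Then $c_P\cdot P'+c_{P'}\cdot P=0$ for all $P,P'$. Define $S$ by $SP=c_P$ on $d$ sites that form a basis. Then $S$ is skew-symmetric, and the same identity gives $c_P=SP$ for the remaining sites.
\end{proof}

We now discretize. For $m\ge1$ let $\Gamma_m=2^{-m}\Z^d\cap B_1(0)$. The \emph{nodes} of a cube $R$ are the triples $a=(R,i,\xi)$ with $1\le i\le d+2$ and $\xi\in\Gamma_m$, and we put $P_a=P_{R,i}$. Given a link $(Q,Q')$ and $\kappa>0$, set $\xi_a=\xi$ for the nodes of $Q$ and $\xi_a=\kappa\xi$ for the nodes of $Q'$. A pair $\{a,b\}$ of these nodes is a \emph{bar} if $(\xi_a-\xi_b)\cdot(P_a-P_b)\ne0$, and $\epsilon_{ab}$ denotes the sign of this number. For positions $x=(x_a)$ and vectors $\phi=(\phi_a)$ define the \emph{defect}
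\[
\dft(x,\phi)=\sum_{\text{bars}}\big(\epsilon_{ab}\,(\phi_a-\phi_b)\cdot e(x_a,x_b)\big)_- .
\]
Let $\osc_R\phi$ be the maximum of $|\phi_a-\phi_b|$ over the nodes of $R$, and let $\osc\phi$ be the maximum over the nodes of both cubes.

\begin{proposition}\label{prop:finite}
Let $(Q,Q')$ be a link, $\beta>1$ and $\kappa>0$, with $\kappa\ge1/2$ if $Q'$ is a child of $Q$. For every sufficiently large $m$ there are $\rho_0,\gamma,K_0>0$ with the following property. If $|x_a-P_a|\le\rho_0\ell_Q$ for all nodes, then
\begin{equation}\label{eq:gap}
\epsilon_{ab}\,(\xi_a-\xi_b)\cdot e(x_a,x_b)\ge2\gamma\quad\text{and}\quad|x_a-x_b|\ge\gamma\ell_Q\qquad\text{for every bar,}
\end{equation}
and for every $\phi$
\begin{align}
\osc\phi&\le K_0\big(\osc_Q\phi+\dft(x,\phi)\big),\label{eq:fin1}\\
\osc_{Q'}\phi&\le\beta\kappa\,\osc_Q\phi+K_0\dft(x,\phi)\qquad\text{if $Q'$ is a child of $Q$.}\label{eq:fin2}
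\end{align}
\end{proposition}

\begin{proof}
Write $\mathbf P=(P_a)$. We claim that for large $m$, every $\phi$ with $\osc\phi=1$ and $\dft(\mathbf P,\phi)=0$ satisfies
\begin{equation}\label{eq:strict}
\osc_Q\phi>0,\qquad\text{and}\qquad\osc_{Q'}\phi<\beta\kappa\,\osc_Q\phi\quad\text{if $Q'$ is a child.}
\end{equation}
Suppose that $\phi^m$ violates this along a sequence $m\to\infty$. After subtracting constants, $|\phi^m_a|\le1$. The sets $\Gamma_m$ increase to a dense subset of $B_1(0)$. A diagonal subsequence converges at every node, and the limit satisfies \eqref{eq:signs}. By Lemma \ref{lem:rigid} the limit is $\tau\xi_a+SP_a+c$.

The convergence is uniform. To see this, take nodes $a_m$ at a fixed site $P$ with $\xi_{a_m}\to\xi$. Then $|\xi|\le r$, where $r\in\{1,\kappa\}$ is the radius belonging to $P$. At most one of the directions $e_1,\dots,e_{d+1}$ used above has $|\xi\cdot e_j|=r$, so $d$ independent ones have $|\xi\cdot e_j|<r$. For such a $j$, choose fixed nodes $b^\pm$ at the $j$th site with $\xi_{b^-}\cdot e_j<\xi\cdot e_j<\xi_{b^+}\cdot e_j$ and with these three numbers as close as we like. For large $m$ the vanishing of the defect gives
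\[
\phi^m_{b^-}\cdot e_j\le\phi^m_{a_m}\cdot e_j\le\phi^m_{b^+}\cdot e_j .
\]
Since $Se_j\cdot e_j=0$, it follows that $\phi^m_{a_m}\to\tau\xi+SP+c$. This proves uniformity.

Put $\nu=\max_{i,j}|S(P_{Q,i}-P_{Q,j})|$. Then $\osc_Q\phi^m\to2\tau+\nu$. This number is positive, because $\osc\phi^m=1$ excludes $(\tau,S)=(0,0)$. If $Q'$ is a child, then $\osc_{Q'}\phi^m\to2\kappa\tau+\nu/2\le\kappa(2\tau+\nu)$. So \eqref{eq:strict} holds for large $m$, a contradiction. The claim is proved.

Fix such an $m$. There are finitely many bars, so \eqref{eq:gap} holds for small $\rho_0$ and $\gamma$. Suppose that \eqref{eq:fin1} or \eqref{eq:fin2} fails with $K_0=j$ and $\rho_0=1/j$ for infinitely many $j$. Normalize the counterexamples so that $\osc\phi=1$ and $|\phi_a|\le1$. Their defects are at most $1/j$. A limit point has $\osc\phi=1$ and $\dft(\mathbf P,\phi)=0$, and it violates \eqref{eq:strict}.
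\end{proof}

\section{A one-sided Korn inequality for the whole space}\label{sec:space}

Fix $t$ as in \eqref{eq:t}, and fix
\[
\sigma=\tfrac12(s+t),\qquad\beta=2^{(\sigma-s)p},\qquad t<\theta<sp' .
\]
In this section $C$ and $c$ depend only on $d,s,p,t$. For a nonnegative family $M=(M_Q)_{Q\in\cQ}$ and a nonnegative function $W(x,y)$ define
\begin{gather*}
\|M\|^p=\sum_{Q\in\cQ}M_Q^p\,\ell_Q^{d-tp},\qquad[W]^p=\iint\frac{W(x,y)^p}{|x-y|^{d+tp}}\dd x\dd y,\\
\Tl_Q(W)^p=\ell_Q^{\theta p}\fint_Q\int_{\R^d}\frac{W(x,y)^p}{(\ell_Q+|x-y|)^{d+\theta p}}\dd y\dd x .
\end{gather*}
For a field $v$, $\Tl_Q(v)$ refers to $W=|v(x)-v(y)|$, and $v_Q$ is the mean of $v$ over $Q$. Given $\rho>0$, let $I_Q$ be the union of the $d+2$ balls $B_{\rho\ell_Q}(P_{Q,i})$. We always take $\rho$ so small that these balls are disjoint and lie in $Q$. Put
\[
N_Q(v)=\fint_{I_Q}|v-v_Q|\dd x+\Tl_Q(v).
\]

\begin{theorem}\label{thm:construct}
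There is $\rho_1=\rho_1(d,s,p,t)>0$ with the following property. Let $0<\rho\le\rho_1$, let $v\in W^{t,p}$, and let $X=(X_Q)$ be nonnegative, with $\|X\|+\|N(v)\|<\infty$. Then there are $w\in W^{t,p}$ and a nonnegative $g\in L^{p'}\cap L^\infty$, vanishing outside $\bigcup_{Q\in\cQ_0}I_Q$, such that
\begin{equation}\label{eq:wbound}
\|w\|_{L^p}+|w|_{t,p}\le C\rho^{d/p-t}\big(\|X\|+\|N(v)\|\big).
\end{equation}
Every $u=w+\lambda v$ with $|\lambda|\le1$ satisfies \eqref{eq:korn} with $K=C\rho^{-2d}$, and
\begin{equation}\label{eq:lower}
\fint_Q|u|\dd x\ge c\rho^dX_Q\qquad\text{for all }Q\in\cQ .
\end{equation}
\end{theorem}

\begin{proof}
If $X$ and $N(v)$ vanish, then $v=0$ and we take $w=0$, $g=0$. We exclude this case.

\medskip\noindent\textbf{Step 1. Choice of the profile.}
Let $(T_0M)_Q=\frac12M_{\widehat Q}$, where $\widehat Q$ is the parent of $Q$, with $(T_0M)_Q=0$ for $Q\in\cQ_0$. Let
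\[
(T_1M)_Q=\sum_{Q'\text{ neighbor of }Q}M_{Q'}+\Big(\sum_{R\subseteq Q}M_R^p\,(\ell_R/\ell_Q)^{d-\sigma p}\Big)^{1/p}.
\]
Put $\varepsilon_0=(1-2^{t-1})/4$. By Lemma \ref{lem:norms}(a), $\|T_0M\|=2^{t-1}\|M\|$, and there is $L\ge1$ with $\|T_1M\|\le\varepsilon_0L\|M\|$.

Let $\mathcal K$ be the finite set of integer powers of $2$ in $[(2L)^{-1},2^{d+1}L]$. Choose $m,\rho_0,\gamma,K_0$ so that Proposition \ref{prop:finite} holds for $\beta$, for all links and for all $\kappa\in\mathcal K$, with $\kappa\ge1/2$ in the case of a child. Choose disjoint closed balls $B^\xi\subset B_1(0)$, $\xi\in\Gamma_m$, and a field $\Theta\in[C_c^\infty(B_1(0))]^d$ equal to $\xi$ on $B^\xi$. All these choices depend only on $d,s,p,t$. Set
\[
\Theta_Q(x)=\sum_{i=1}^{d+2}\Theta\Big(\frac{x-P_{Q,i}}{\rho\ell_Q}\Big).
\]
For a node $a=(Q,i,\xi)$ let $B_a=P_{Q,i}+\rho\ell_QB^\xi$. Then $\Theta_Q=\xi$ on $B_a$, and $|B_a|\ge c\rho^d\ell_Q^d$.

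\medskip\noindent\textbf{Step 2. Choice of the amplitudes.}
Let $n\ge1$ be a large integer. It will be fixed in Step 3, and until then constants do not depend on it. Define
\begin{gather*}
(T_2M)_Q=\sum_{R:\ \ell_R\ge2^n\ell_Q}M_R\sup_{x,y\in3Q}|\Theta_R(x)-\Theta_R(y)|,\\
W_M(x,y)=\sum_{R\in\cQ}M_R\,|\Theta_R(x)-\Theta_R(y)|,\qquad(T_3M)_Q=\Tl_Q(W_M),
\end{gather*}
and $T=T_0+L^{-1}T_1+4\gamma^{-1}T_2+T_3$. Since $tp<d$, Lemma \ref{lem:norms}(b)--(d) shows that $4\gamma^{-1}T_2$ and $T_3$ have norm at most $\varepsilon_0$ when $n$ is large and $\rho$ is small. Then $\|TM\|\le(1-\varepsilon_0)\|M\|$.

We also take $\rho\le\rho_0$, and so small in terms of $n$ that
\begin{equation}\label{eq:disjoint}
I_Q\cap I_R=\emptyset\qquad\text{for }Q\in\cQ_k,\ R\in\cQ_{k+h},\ 1\le h\le n .
\end{equation}
This is possible by \eqref{eq:generic}, because $|P_{Q,i}-P_{R,j}|\ge2^{-k-h}\operatorname{dist}(2^hP_i-P_j,\Z^d)$.

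The map $T$ is monotone, positively homogeneous, and continuous along increasing sequences. Hence the iterates $M^0=0$, $M^{j+1}=X+2^nN(v)+TM^j$ increase to a family $\widetilde M$ with
\[
\widetilde M=X+2^nN(v)+T\widetilde M,\qquad\|\widetilde M\|\le\varepsilon_0^{-1}\big(\|X\|+2^n\|N(v)\|\big).
\]
Through $T_0$ and $T_1$, positivity passes from a cube to its children, its parent and its neighbors. So every $\widetilde M_Q$ is positive. Let $M_Q$ be the least integer power of $2$ that is at least $\widetilde M_Q$. Then $\widetilde M\le M\le2\widetilde M$, and
\begin{equation}\label{eq:M}
M\ge X+2^nN(v),\qquad T_0M\le M,\qquad T_1M\le2LM,\qquad T_2M\le\tfrac\gamma2M,\qquad T_3M\le2M .
\end{equation}
The second inequality holds because the rounding is monotone and commutes with halving. By \eqref{eq:M}, every link has $\kappa:=M_{Q'}/M_Q\in\mathcal K$, and $\kappa\ge1/2$ if $Q'$ is a child. From now on each link carries this value of $\kappa$. Define
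\[
w_k=\sum_{Q\in\cQ_k}M_Q\Theta_Q,\qquad w=\sum_{k\ge0}w_k .
\]
Since $|w(x)-w(y)|\le W_M(x,y)$, Lemma \ref{lem:norms}(c) gives \eqref{eq:wbound} once $n$ is fixed. Let $u=w+\lambda v$ with $|\lambda|\le1$. By \eqref{eq:M},
\begin{equation}\label{eq:tailu}
\Tl_Q(u)\le(T_3M)_Q+N_Q(v)\le3M_Q .
\end{equation}

\medskip\noindent\textbf{Step 3. The sign of $\cD(u)$.}
Let $a=(R,i,\xi)$ be a node with $R\in\cQ_j$. For $l>j$, the bound on $T_1M$ gives
\[
\fint_{B_a}|w_l|^p\le\frac{C}{\rho^d\ell_R^d}\int_R|w_l|^p\le C\sum_{R'\in\cQ_l,\ R'\subset R}M_{R'}^p\Big(\frac{\ell_{R'}}{\ell_R}\Big)^d\le C2^{-(l-j)\sigma p}M_R^p .
\]
Also $\fint_{B_a}|v-v_R|\le CN_R(v)\le C2^{-n}M_R$. By Chebyshev's inequality there is a set $G_a\subset B_a$ with $|G_a|\ge\frac12|B_a|$ on which
\begin{equation}\label{eq:good}
|v-v_R|+\sum_{l>j+n}|w_l|\le C2^{-n\sigma}M_R .
\end{equation}

Now let $(Q,Q')$ be a link with $Q\in\cQ_k$, and put $w^*=\sum_{l\le k-n}w_l$. Let $a$ be a node of $R\in\{Q,Q'\}$, with $R\in\cQ_j$, so that $j\in\{k,k+1\}$. By \eqref{eq:disjoint}, $w_l$ vanishes on $B_a$ when $k-n<l\le j+n$ and $l\ne j$. Moreover $w_j=M_Q\xi_a$ on $B_a$. We also have $M_R\le CM_Q$ and $|v_Q-v_{Q'}|\le C\Tl_Q(v)\le C2^{-n}M_Q$. So \eqref{eq:good} yields
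\[
|u-M_Q\xi_a-w^*-\lambda v_Q|\le C_12^{-n\sigma}M_Q\qquad\text{on }G_a,
\]
where $C_1$ does not depend on $n$ or $\rho$. We fix $n$ so large that, in addition to the requirement of Step 2, $C_12^{-n\sigma}\le\gamma/4$. This determines $\rho_1$.

All the sets $G_a$ of the link lie in $3Q$, where $w^*$ oscillates by at most $(T_2M)_Q\le\gamma M_Q/2$. Hence $|u(x)-u(y)-M_Q(\xi_a-\xi_b)|\le\gamma M_Q$ on $G_a\times G_b$. With \eqref{eq:gap} we obtain
\begin{equation}\label{eq:sign}
\epsilon_{ab}\,\cD(u)(x,y)\ge\gamma M_Q\qquad\text{for every bar $\{a,b\}$ and }(x,y)\in G_a\times G_b .
\end{equation}
Apply this to a bar joining two nodes of $Q$ and average. We get $\fint_{G_a}|u|+\fint_{G_b}|u|\ge\gamma M_Q$, which implies \eqref{eq:lower}.

\medskip\noindent\textbf{Step 4. Summation over the cubes.}
Let $\varphi\in[C_c^\infty(\R^d)]^d$. For each node $a$ let $x_a$ be uniformly distributed in $G_a$, independently of the others, and put $\phi_a=\varphi(x_a)$. Define
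\[
\omega_Q=\mathbb E\osc_Q\phi,\qquad\Delta_Q=\sum_{Q'}\ \sum_{\text{bars of }(Q,Q')}\fint_{G_a}\fint_{G_b}\big(\epsilon_{ab}\,\cD(\varphi)\big)_-\dd y\dd x .
\]
Thus $\Delta_Q$ is the sum of the expected defects of the links $(Q,Q')$. Let $\varphi^Q$ be the mean of $\varphi$ over $G_{(Q,1,0)}$. Taking expectations in \eqref{eq:fin1} and \eqref{eq:fin2}, we obtain
\begin{align}
|\varphi^Q-\varphi^{Q'}|&\le K_0(\omega_Q+\Delta_Q)&&\text{for every link,}\label{eq:link}\\
\frac{\omega_{Q'}}{M_{Q'}}&\le\beta\,\frac{\omega_Q}{M_Q}+2K_0\frac{\Delta_Q}{M_Q}&&\text{for every child $Q'$ of $Q$.}\label{eq:rec}
\end{align}
Since $\beta=2^{(\sigma-s)p}$, iterating \eqref{eq:rec} along the ancestors of a cube $R$ gives
\[
\frac{\omega_R}{M_R}\le\sum_{Q\supseteq R}\Big(\frac{\ell_Q}{\ell_R}\Big)^{(\sigma-s)p}\,\frac{2K_0\Delta_Q+\one_{\{Q\in\cQ_0\}}\,\omega_Q}{M_Q}.
\]
Multiply by $M_R^p\ell_R^{d-sp}$ and sum over $R$. The bound on $T_1M$ in \eqref{eq:M} shows that
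\[
\sum_{R\subseteq Q}(\ell_Q/\ell_R)^{(\sigma-s)p}M_R^p\,\ell_R^{d-sp}\le(2L)^pM_Q^p\,\ell_Q^{d-sp}.
\]
Put $\Omega_Q=\omega_Q+\Delta_Q+\one_{\{Q\in\cQ_0\}}|\varphi^Q|$. We conclude that
\begin{equation}\label{eq:tree}
\sum_QM_Q^{p-1}\ell_Q^{d-sp}\,\Omega_Q\le C\sum_QM_Q^{p-1}\ell_Q^{d-sp}\Delta_Q+C\sum_{Q\in\cQ_0}M_Q^{p-1}\big(\omega_Q+|\varphi^Q|\big).
\end{equation}

For a bar of a link $(Q,Q')$ we have $|G_a||G_b|\ge c\rho^{2d}\ell_Q^{2d}$, and $\gamma\ell_Q\le|x-y|\le C\ell_Q$ on $G_a\times G_b$. So \eqref{eq:sign} gives
\[
M_Q^{p-1}\ell_Q^{d-sp}\fint_{G_a}\fint_{G_b}\big(\epsilon_{ab}\cD(\varphi)\big)_-\dd y\dd x\le C\rho^{-2d}\iint_{G_a\times G_b}\big(\Sigma(u)\cD(\varphi)\big)_-\dd\mu .
\]
A pair $(x,y)$ lies in at most $C$ of these product sets, since it must satisfy $x\in3Q$ and $\gamma\ell_Q\le|x-y|\le C\ell_Q$. For $Q\in\cQ_0$ we have $\omega_Q+|\varphi^Q|\le C\rho^{-d}\int_{I_Q}|\varphi|$. Hence \eqref{eq:tree} becomes
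\begin{equation}\label{eq:tree2}
\sum_QM_Q^{p-1}\ell_Q^{d-sp}\,\Omega_Q\le C\rho^{-2d}\iint\big(\Sigma(u)\cD(\varphi)\big)_-\dd\mu+\int g_0|\varphi|\dd x,
\end{equation}
where $g_0=C\rho^{-d}\sum_{Q\in\cQ_0}M_Q^{p-1}\one_{I_Q}$. Since $\sum_{\cQ_0}M_Q^p<\infty$, we have $g_0\in L^{p'}\cap L^\infty$.

\medskip\noindent\textbf{Step 5. Estimate of the left side of \eqref{eq:korn}.}
Let $Q_k(x)$ be the cube of $\cQ_k$ that contains $x$. By continuity $\varphi^{Q_k(x)}\to\varphi(x)$, so \eqref{eq:link} gives
\[
|\varphi(x)-\varphi^{Q_k(x)}|\le K_0\sum_{j\ge k}\Omega_{Q_j(x)} .
\]
If $2^{-k-1}<|x-y|\le2^{-k}$ with $k\ge0$, then $Q_k(x)$ and $Q_k(y)$ are equal or are neighbors, and \eqref{eq:link} applies to them. If $|x-y|>1$, we use $|\varphi^Q|\le\Omega_Q$ for $Q\in\cQ_0$ instead. In both cases
\[
|\varphi(x)-\varphi(y)|\le C\sum_{Q:\ \ell_Q<2|x-y|}\Omega_Q\big(\one_Q(x)+\one_Q(y)\big).
\]
By symmetry, the left side of \eqref{eq:korn} is at most $C\sum_QF_Q\Omega_Q$, where
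\[
F_Q=\int_Q\int_{|x-y|>\ell_Q/2}\frac{|u(x)-u(y)|^{p-1}}{|x-y|^{d+sp}}\dd y\dd x .
\]
Write $d+sp=(d+\theta p)/p'+d/p+\delta$, where $\delta=sp-\theta(p-1)>0$. H\"older's inequality and \eqref{eq:tailu} give
\[
F_Q\le C\big(\ell_Q^{d-\theta p}\Tl_Q(u)^p\big)^{1/p'}\big(\ell_Q^{d-\delta p}\big)^{1/p}\le CM_Q^{p-1}\ell_Q^{d-sp}.
\]
Together with \eqref{eq:tree2}, this proves \eqref{eq:korn} with $g=Cg_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:korn}]
The statement is invariant under translations and dilations. So we may assume that $B=B_{r_0}(0)$, where $r_0=r_0(d)$ satisfies $(d+2)|B_{2r_0}|<1/2$. Let $\rho\le\min\{r_0,\rho_1\}$. The set of $z\in[0,1)^d$ for which $B-z$ meets $\bigcup_{\cQ_0}I_Q$ has measure less than $1/2$. By Lemma \ref{lem:norms}(e) and Chebyshev's inequality there is a $z$ outside this set with $\|N(v(\cdot+z))\|\le C|v|_{t,p}$. Apply Theorem \ref{thm:construct} to $v(\cdot+z)$ with $X=0$ and $\rho=c\,\eta^{p/(d-tp)}$, and translate back. If $c$ is small, then \eqref{eq:wbound} gives \eqref{eq:small}.
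\end{proof}

\section{Applications of the one-sided Korn inequality}\label{sec:appl}

We first show that \eqref{eq:korn} produces a coefficient.

\begin{lemma}\label{lem:dual}
Suppose that $u\in W^{s,p}$ satisfies \eqref{eq:korn} for all test fields $\varphi$, with $K>0$ and $0\le g\in L^{p'}$. Then $u$ satisfies \eqref{eq:weak} for some $f$ with $|f|\le g$ and some symmetric measurable $A$ with values in $\{1,1+K\}$.
\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma(u)\in L^{p'}(\mu)$. On $L^p(\mu)\times[L^p(\R^d)]^d$ consider the continuous sublinear functional
\[
\Pi(\Phi,\varphi)=K\iint(\Sigma\Phi)_-\dd\mu+\int g|\varphi|\dd x .
\]
The pairs $(\cD(\varphi),\varphi)$ with $\varphi\in[C_c^\infty]^d$ form a subspace. On it, by \eqref{eq:korn}, the linear functional $\cE_1(u,\varphi)$ is bounded above by $\Pi$. By the Hahn--Banach theorem it has an extension bounded above by $\Pi$. This extension is represented by a pair $(H_0,f)\in L^{p'}(\mu)\times[L^{p'}]^d$. Testing with functions supported on arbitrary sets of finite measure shows that $|f|\le g$ and $\pm H_0\le K(\pm\Sigma)_-$ almost everywhere. Thus $H_0=-A_0\Sigma$ with $0\le A_0\le K$. Since $\Sigma\,\cD(\varphi)$ is symmetric, \eqref{eq:weak} holds with $A=1+\frac12\big(A_0(x,y)+A_0(y,x)\big)$.

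Keep this $f$. The symmetric coefficients with $1\le A\le1+K$ for which \eqref{eq:weak} holds form a nonempty, convex, weak-$*$ compact subset of $L^\infty(\mu)$. Let $A$ be an extreme point, and suppose that $1<A<1+K$ on a set of positive measure. Then there are $\delta>0$ and a set $Z$ of positive measure, contained in a product of two disjoint closed balls, on which $1+\delta\le A\le1+K-\delta$. We may also assume that either $\Sigma=0$ on $Z$ or $|\Sigma|\ge\delta$ on $Z$. It suffices to find a bounded $h\ne0$, vanishing off $Z$, with $\iint h\,\Sigma\,\cD(\varphi)\dd\mu=0$ for all $\varphi$. Indeed, adding small multiples of $\pm(h(x,y)+h(y,x))$ to $A$ then contradicts extremality. In the first case take $h=\one_Z$.

In the second case let $j=2d+1$. Let $Y$ be the set of tuples $(x_1,\dots,x_j,y_1,\dots,y_j)$ with $(x_i,y_l)\in Z$ for all $i,l$. Two applications of Jensen's inequality show that $|Y|>0$. At each point of $Y$, the $j^2$ numbers $\cD(\varphi)(x_i,y_l)$ are linear functions of the $2jd<j^2$ components of the vectors $\varphi(x_i),\varphi(y_l)$. So there are measurable functions $c_{il}$ on $Y$, with $\max|c_{il}|=1$, such that
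\[
\sum_{i,l}c_{il}\,\cD(\varphi)(x_i,y_l)=0\qquad\text{for all }\varphi .
\]
After passing to a subset of $Y$ of positive measure, relabeling and changing signs, we may assume that $c_{11}=1$ and that the $2j$ points range over pairwise disjoint balls. Integrating over $Y$ gives $\iint H\,\cD(\varphi)\dd x\dd y=0$, with a bounded function $H$ that vanishes off $Z$. The integral of $H$ over the product of the balls containing $x_1$ and $y_1$ equals $|Y|$, so $H\ne0$. Take $h=|x-y|^{d+sp}H/\Sigma$ on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Apply Lemma \ref{lem:dual} to each field $w+\lambda v$ given by Proposition \ref{prop:korn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The spaces $W^{t,p}$ decrease as $t$ increases, so their union is a linear space. It contains $\cS+\cS$ by Lemma \ref{lem:self}. Conversely, let $v\in W^{t,p}$ with $t>s$. Since $sp<d$, we may lower $t$ so that \eqref{eq:t} holds. By Theorem \ref{thm:approx}, $w$ and $w+v$ belong to $\cS(B)$. The system is odd in $(u,f)$, so $-w\in\cS(B)$ as well. Finally, $v=(w+v)+(-w)$.
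\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DG}]
(i) By Lemma \ref{lem:self}, $u\in W^{t,p}$ with $tp>d$. This space embeds in $C^{0,t-d/p}$.

(ii) Choose $t<s_1$ satisfying \eqref{eq:t} and $d/q<d/p-t$. For each ball $B'$ with rational center and radius, consider the two subspaces of $W^{t,p}$ given by the conditions $v\in L^q(B')$ and $v\in W^{s_1,p}(B')$. By Fatou's lemma each is a countable union of closed sets. Each is proper, as is seen by cutting off $|x-x_0|^{-\alpha}$ with $x_0\in B'$ and $\max\{d/q,\,d/p-s_1\}<\alpha<d/p-t$. By Baire's theorem some $v\in W^{t,p}$ lies in none of these countably many subspaces. Take $w$ from Theorem \ref{thm:approx}. The line $\lambda\mapsto w+\lambda v$ meets each subspace at most once. So $u=w+\lambda v$ has the required properties for all but countably many $\lambda\in[-1,1]$.

(iii) Suppose that $\dim_{\mathcal H}E<d-sp$, and choose $t$ satisfying \eqref{eq:t} and $\dim_{\mathcal H}E<d-tp$. Fix a small $\rho$. After a translation and a dilation, $B$ does not meet $\bigcup_{\cQ_0}I_Q$. For each $j\ge1$, cover $E$ by a family $\mathcal F_j\subset\cQ$ with $\sum_{\mathcal F_j}\ell_Q^{d-tp}\le2^{-jp}$. Put $X_Q=\sum_jj\,\one_{\{Q\in\mathcal F_j\}}$, so that $\|X\|\le\sum_jj2^{-j}<\infty$. Theorem \ref{thm:construct} with $v=0$ and Lemma \ref{lem:dual} give $u\in\cS(B)$. By \eqref{eq:lower}, each $x\in E$ lies in cubes $Q\in\mathcal F_j$, with sides tending to $0$, on which $\fint_Q|u|\ge c\rho^dj$. So $x$ is in the blow-up set.

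Conversely, let $u\in\cS$. By Lemma \ref{lem:self}, $u\in W^{t,p}$ for some $t$ with $s<t<d/p$. Consider the finite measure $\nu(F)=\int_F\int|u(x)-u(y)|^p|x-y|^{-d-tp}\dd y\dd x$, and fix $t_0\in(s,t)$. We have
\[
\fint_{B_r(x)}|u-u_{B_r(x)}|\le C\big(r^{tp-d}\,\nu(B_r(x))\big)^{1/p}.
\]
If $\nu(B_r(x))=O(r^{d-t_0p})$ as $r\to0$, these oscillations are summable over dyadic radii, and $x$ is not in the blow-up set. By the Vitali covering lemma, the remaining points form a set of $\mathcal H^{d-t_0p}$-measure zero. Hence the blow-up set has dimension at most $d-t_0p<d-sp$.
\end{proof}

\appendix
\section{Technical lemmas}

\begin{lemma}\label{lem:norms}
In the notation of Section \ref{sec:space}, the following hold with constants independent of $n$ and $\rho$.
\begin{enumerate}[(a)]
\item $\|T_0M\|=2^{t-1}\|M\|$ and $\|T_1M\|\le C\|M\|$.
\item $\|T_2M\|\le C\big(2^{-n(d/p-t)}+\rho^{d/p-t}\big)\|M\|$.
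\item $\sum_k\|w_k\|_{L^p}+[W_M]\le C\rho^{d/p-t}\|M\|$, where $w_k=\sum_{\cQ_k}M_Q\Theta_Q$.
\item $\|\Tl(W)\|\le C[W]$.
\item $\int_{[0,1)^d}\|N(v(\cdot+z))\|^p\dd z\le C|v|_{t,p}^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each cube has $2^d$ children, so $\|T_0M\|^p=2^{-p}\,2^d\,2^{-(d-tp)}\|M\|^p$. Each cube has $3^d-1$ neighbors, which bounds the first part of $T_1$. The $p$th power of the norm of the second part is
\[
\sum_RM_R^p\,\ell_R^{d-tp}\sum_{Q\supseteq R}(\ell_R/\ell_Q)^{(t-\sigma)p}\le C\|M\|^p .
\]

(b) Write $T_2=\sum_{h\ge n}T_2^h$, where $T_2^h$ collects the terms with $\ell_R=2^h\ell_Q$, and put $r=2^h\rho$. For each $Q$ at most $3^d$ cubes $R$ contribute to $T_2^h$. Each $R$ contributes to at most $C\max\{1,r\}^d$ cubes $Q$, and the oscillation of $\Theta_R$ on $3Q$ is at most $C/\max\{1,r\}$. Hence
\[
\|T_2^hM\|^p\le C\max\{1,r\}^{d-p}\,2^{-h(d-tp)}\|M\|^p .
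\]
The factor after $C$ equals $2^{-h(d-tp)}$ if $r\le1$, and $\rho^{d-tp}r^{-(1-t)p}$ if $r>1$. Take $p$th roots and sum the two geometric series.

(c) Let $m_k^p=\sum_{\cQ_k}M_Q^p\ell_Q^{d-tp}$. The fields $\Theta_Q$, $Q\in\cQ_k$, have disjoint supports, so $\|w_k\|_{L^p}\le C\rho^{d/p}2^{-kt}m_k$. This bounds the first term. Let $W_k$ be the part of $W_M$ coming from $\cQ_k$. At each $(x,y)$ it has at most two nonzero terms. Therefore
\[
\|W_k(\cdot+h,\cdot)\|_{L^p}\le C\rho^{d/p}2^{-kt}m_k\min\{1,2^k|h|/\rho\}.
\]
For $j\in\Z$ and $\rho2^{-j-1}<|h|\le\rho2^{-j}$ this gives
\[
|h|^{-t}\|W_M(\cdot+h,\cdot)\|_{L^p}\le C\rho^{d/p-t}\sum_{k\ge0}2^{(j-k)t}\min\{1,2^{k-j}\}\,m_k .
\]
Integrate the $p$th power against $|h|^{-d}\dd h$ and apply Young's inequality for sequences.

(d) Since $\theta>t$, we have $\sum_{k\ge0}2^{-k(\theta-t)p}(2^{-k}+|x-y|)^{-d-\theta p}\le C|x-y|^{-d-tp}$. Multiply by $W^p$ and integrate.

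(e) The tail term is bounded by (d), for every $z$. For the other term let $Q^0=[0,2^{-k})^d$. As $Q$ runs over $\cQ_k$ and $z$ over $[0,1)^d$, the point $z_Q+z$ covers $\R^d$ exactly $2^{kd}$ times. By Jensen's inequality, the contribution of $\cQ_k$ is therefore at most
\[
2^{ktp}\fint_{I_{Q^0}}\fint_{Q^0}\|v(\cdot+x-y)-v\|_{L^p}^p\dd y\dd x\le2^{k(d+tp)}\int_{|h|\le\sqrt d\,2^{-k}}\|v(\cdot+h)-v\|_{L^p}^p\dd h .
\]
The sum over $k$ is at most $C|v|_{t,p}^p$.
\end{proof}

The last lemma is the self-improving property of \cite{KMS,MS} in the global form used above. It needs no restriction on $s$ and $p$.

\begin{lemma}\label{lem:self}
There is $t=t(d,s,p,\Lambda)\in(s,1)$ such that every weak solution $u\in W^{s,p}$, with $A$ as in \eqref{eq:A} and $f\in L^{p'}$, belongs to $W^{t,p}$.
\end{lemma}

\begin{proof}
Here $C=C(d,s,p,\Lambda)$. For $j,k\in\Z$ put
\[
E_j=\iint_{2^{-j-1}<|x-y|\le2^{-j}}|\cD(u)|^p\dd\mu,\qquad S_k=\sum_{j\ge k}E_j,\qquad V_k=2^{ksp}\sup_{|h|\le2^{-k}}\|u(\cdot+h)-u\|_{L^p}^p .
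\]
We start with a scale-by-scale form of the Korn inequality on $\R^d$ \cite{SMkorn}. With $\hat z=z/|z|$, the field
\[
U_j(x)=\fint_{1/2<|z|\le1}\hat z\otimes\hat z\,\big(u(x)-u(x-2^{-j}z)\big)\dd z
\]
satisfies $\|U_j\|_{L^p}\le C2^{-js}E_j^{1/p}$. It is obtained from $u$ by the Fourier multiplier $\mathsf m(2^{-j}\xi)$, where $\mathsf m(\xi)=\fint(1-\cos\xi\cdot z)\,\hat z\otimes\hat z\dd z$ is smooth, and positive definite for $\xi\ne0$. Let $u=\sum_{j\in\Z}u_j$ be a Littlewood--Paley decomposition. Inverting $\mathsf m$ on an annulus shows that $u_j$ is the convolution of $U_j$ with an $L^1$-normalized dilate of a fixed Schwartz kernel. So $\|u_j\|_{L^p}+2^{-j}\|\nabla u_j\|_{L^p}\le C2^{-js}E_j^{1/p}$. Summing over $j$ and using H\"older's inequality, we get
\begin{equation}\label{eq:scale}
V_k\le C\sum_j2^{-\alpha|j-k|}E_j,\qquad\alpha=\min\{s,1-s\}.
\end{equation}

Let $\psi_k$ be a standard mollifier supported in $B_{2^{-k}}(0)$. By density we may test \eqref{eq:weak} with $\varphi=u-u*\psi_k$. We have $\|\varphi\|_{L^p}\le2^{-ks}V_k^{1/p}$ and $\|\nabla(u*\psi_k)\|_{L^p}\le C2^{k(1-s)}V_k^{1/p}$. Use the second bound where $|x-y|\le2^{-k}$ and the first elsewhere. This gives
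\[
S_k\le CS_k^{1/p'}V_k^{1/p}+C\sum_{j<k}2^{(j-k)s}E_j^{1/p'}V_k^{1/p}+2^{-ks}\|f\|_{L^{p'}}V_k^{1/p}.
\]
By Young's inequality and \eqref{eq:scale},
\begin{equation}\label{eq:hole}
S_k\le C\sum_j2^{-\alpha|j-k|}E_j+C2^{-ks}\|f\|_{L^{p'}}^{p'}\qquad\text{for }k\ge0 .
\end{equation}
For $k<0$ we simply use $S_k\le|u|_{s,p}^p$.

Let $0<\delta\le\alpha/2$, $J\in\mathbb N$, and $a_k=2^{\delta(J-|k-J|)}$. These weights are bounded, and $a_k\le2^{\delta k}$. They also satisfy $\sum_{k\le j}a_k\ge a_j/\delta$ and $\sum_k2^{-\alpha|j-k|}a_k\le Ca_j$. Hence
\[
\frac1\delta\sum_ja_jE_j\le\sum_ka_kS_k\le C\sum_ja_jE_j+C\|f\|_{L^{p'}}^{p'}+\frac C\delta|u|_{s,p}^p .
\]
Choose $\delta$ so small that the first term on the right can be absorbed, and let $J\to\infty$. Then $\sum_j2^{\delta j}E_j<\infty$. By \eqref{eq:scale}, $\sum_k2^{\delta k}V_k<\infty$, which implies $u\in W^{s+\delta/p,p}$.
\end{proof}

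\end{document}
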